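\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\la{\langle}
\def\ra{\rangle}
\def\re{{\rm Re}\,}
\def\eps{\epsilon}
\def\rmax{\rho_{\max}}

\begin{document}

\title{Quantized Berry phase of a closed quantum system probed with an inaccurate clock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Berry phase of the transition amplitudes of a closed quantum system for a single sequence
of random measurement times. No time average is taken, and the contour is the circle $|z|=r<1$ on which the
data are Fourier transformed. For a clock with a small jitter $\sigma$ the Berry phase of the return amplitude
equals the number $N$ of accessible energy levels up to the sharp threshold
$1-r^2=\rho_{\max}\sigma^2\log\sigma^{-2}$, with an explicit constant $\rho_{\max}$. We obtain the exponent
with which it grows beyond the threshold and the crossover function on the scale $1-r^2\sim\sigma^2$.
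For any step distribution that randomizes the amplitudes it approaches the classical value $1/(1-r^2)$ with
probability one. The Berry phase of the averaged time correlation matrix loses its quantization much earlier,
at $1-r^2\sim\sigma$.
\end{abstract}

\maketitle

\section{Introduction}

The transition amplitudes of a finite quantum system form an irregular sequence, in particular when the
observation times are set by an inaccurate clock. It is natural to ask whether such data contain an integer
that is insensitive to the errors of the clock. Ziegler \cite{Z} approached this question with the time
correlation matrix (TCM), which is the product of two amplitudes averaged over the random times (see also
\cite{Z2}). From its generating function he obtained a connection, which consists of a classical term
$1/(1-|z|^2)$ and a sum of poles, and a Berry phase \cite{berry} equal to the dimensionality $N$ of the
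Hilbert space. This result uses the time average and the long-time form of the TCM. Moreover, the integer
belongs to one part of the connection, continued analytically at fixed $|z|$ and integrated around all of its
poles. It is not the phase that accumulates along the circle on which the data are transformed.

More is known for a monitored evolution, where the same system is measured repeatedly. For equal time steps
Gr\"unbaum et al. \cite{GVWW} showed that the mean number of measurements until the first detected return is a
winding number, equal to $N$. This has been extended to random time steps \cite{ZBK} and to weak measurements
\cite{ZHT,Z3}. For random steps the quantization is again a property of the average, and the examples in
Ref.~\cite{ZBK} show winding numbers that vary between realizations.

Here we consider the unitary evolution and one realization of the times, which we call a record. We prove that
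its Berry phase is quantized in a window whose edge can be calculated, and we follow it from this window to the
classical limit.

The Berry phase of a record counts the zeros of a random power series. For independent complex Gaussian
coefficients their number grows like $1/(1-r^2)$ \cite{PV}, and for stationary Gaussian coefficients the mean
number was studied in Refs.~\cite{NS,S}. Rademacher series and entire functions with correlated coefficients were
treated in Refs.~\cite{NNS,BBS}. For a signal in additive Gaussian noise, Ref.~\cite{PB} gives the density of zeros
and a sufficient condition for their stability. These results do not apply to our coefficients, which are
dependent and non-Gaussian, but we borrow several ideas. Rouch\'e's theorem is used as in Ref.~\cite{PB},
and the logarithm in the threshold has the same origin as in the maximum of a random trigonometric polynomial
\cite{SZ}. Counting zeros through the concentration of a logarithmic integral follows Refs.~\cite{NNS,Y}.
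The decomposition in the next section is a resolvent form of Gordin's martingale method \cite{G}.

\section{Time correlation matrix and single records}
\label{sect:tcm}

Let $\tau_1,\tau_2,\dots$ be independent and identically distributed time steps, $t_0=0$ and
$t_k=\tau_1+\cdots+\tau_k$. The amplitudes and their generating function are
\beq
u_k=\la\Psi|e^{-iHt_k}|\Psi_0\ra=\sum_{j=1}^Nq_je^{-iE_jt_k}\ ,\qquad \hat u(z)=\sum_{k\ge1}z^ku_k\ .
\eeq
Degenerate levels are combined and levels without overlap are omitted, such that the $E_j$ are distinct and
$q_j\ne0$. The zero of the energy is fixed by the phase reference of the interferometer.
We write $z=re^{i\omega}$ and $\eps=1-r^2$, so $1/\eps$ is the effective number of times in the record.
From now on $\la\dots\ra$ is the average over the steps, $\la\dots\ra_k$ is the average conditioned on
$\tau_1,\dots,\tau_k$, and $\overline f=\int_0^{2\pi}f\,d\omega/2\pi$. The letters $c$ and $C$ denote
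positive constants that may change from line to line.

The Berry connection of a record is $-i\hat u^*\partial_\omega\hat u/|\hat u|^2=\sum_kkz^ku_k/\sum_kz^ku_k$.
It is the unaveraged counterpart of the transition time in Ref.~\cite{Z}. In units of $2\pi$ its Berry phase is
\beq
W(r)=\frac1{2\pi i}\oint_{|z|=r}\frac{\hat u'(z)}{\hat u(z)}dz=\#\{\mbox{zeros of $\hat u$ in }|z|<r\}\ .
\eeq
If there is a zero on the circle, we take the last expression as the definition. In particular, $W$ is
nondecreasing.

We separate $\hat u$ into its mean and its fluctuation. With $\chi(E)=\la e^{-iE\tau}\ra$ and
$\eta_k(E)=e^{-iE\tau_k}-\chi(E)$, a comparison of powers of $z$ gives
\beq
Z_E(z):=\sum_{k\ge0}z^ke^{-iEt_k}=\frac{1+Y_E(z)}{1-z\chi(E)}\ ,\qquad
Y_E(z)=\sum_{k\ge1}z^ke^{-iEt_{k-1}}\eta_k(E)\ .
\label{ZY}
\eeq
The terms of $Y_E$ are martingale differences, since $\la\eta_k\ra_{k-1}=0$. Let $\lambda_j=\chi(E_j)$,
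$\lambda_{jl}=\chi(E_j-E_l)$, $\gamma_j=1-|\lambda_j|^2$ and $b_j(z)=q_j/(1-z\lambda_j)$. Then
\beq
\hat u=m+M\ ,\qquad m(z)=\sum_jz\lambda_jb_j(z)\ ,\qquad M(z)=\sum_jb_j(z)Y_{E_j}(z)\ .
\eeq
The martingale differences $M_k$ of $M$ have the conditional covariances
\begin{align}
A(z,w)&=\sum_k\la M_k(z)M_k(w)^*\ra_{k-1}=zw^*\sum_{j,l}b_j(z)b_l(w)^*\,\Gamma_{jl}\,Z_{E_j-E_l}(zw^*)\ ,
\label{A}\\
B(z,w)&=\sum_k\la M_k(z)M_k(w)\ra_{k-1}=zw\sum_{j,l}b_j(z)b_l(w)\,\Gamma'_{jl}\,Z_{E_j+E_l}(zw)\ .
\label{B}
\end{align}
Here $\Gamma_{jl}=\lambda_{jl}-\lambda_j\lambda_l^*$ and $\Gamma'_{jl}=\chi(E_j+E_l)-\lambda_j\lambda_l$
are covariances of the $\eta$'s, so both are bounded by $\sqrt{\gamma_j\gamma_l}$ in modulus.
The terms of $A$ with $j=l$ are not random. Their sum is
\beq
K(z,w)=\frac{zw^*}{1-zw^*}\sum_j\gamma_jb_j(z)b_j(w)^*\ ,\qquad V(z):=K(z,z)\ .
\eeq
Averaging Eq.~(\ref{A}) gives the generating function of the TCM without a long-time approximation:
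\beq
\sum_{k,k'\ge1}\la u_k^*u_{k'}\ra z^{*k}z'^{k'}
=m(z)^*m(z')+\sum_{j,l}b_j(z')b_l(z)^*\frac{\Gamma_{jl}\,z^*z'}{1-\lambda_{jl}z^*z'}\ .
\label{tcm}
\eeq
In all cases considered below some $\gamma_j$ is positive, and there are constants $c_0,C_0>0$ with
\beq
|1-s\lambda_{jl}|\ge c_0\quad(j\ne l,\ 0\le s\le1)\ ,\qquad \la|\eta_1(E_j)|^4\ra\le C_0\gamma_j^2\ .
\label{U}
\eeq
The terms with $j\ne l$ in Eq.~(\ref{tcm}) are then at most $\eps NV/c_0$ in total for $z'=z$, which implies
\beq
\la|M|^2\ra=V[1+O(\eps)]\ ,\qquad \la|\hat u|^2\ra=|m|^2+V[1+O(\eps)]\ .
\label{var}
\eeq

\section{Summary of the main results}
\label{sect:summary}

A clock with weak jitter has the steps $\tau=\tau_0+\sigma\xi$. The distribution of $\xi$ is fixed, with
$\la\xi\ra=0$, $\la\xi^2\ra=1$ and $\la e^{a|\xi|}\ra<\infty$ for some $a>0$. We assume that the phase factors
$a_j=e^{-iE_j\tau_0}$ are distinct, that not all $E_j$ vanish, and that
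\beq
P_0(z)=\sum_jq_ja_jz\prod_{l\ne j}(1-a_lz)
\eeq
has no zero on the unit circle. Let $\nu$ be the number of its zeros inside the circle, and fix $r_1<1$ such
that they lie in $|z|<r_1$.

For the return amplitude ($\Psi=\Psi_0$, $q_j>0$) the assumption on $P_0$ always holds, and $\nu=N$ as in
Ref.~\cite{GVWW}. Indeed, $P_0/\prod_l(1-a_lz)=\sum_jq_ja_jz/(1-a_jz)$ has a real part $\le-1/2$ for $|z|\ge1$,
$z\ne1/a_j$. Since also $P_0(1/a_j)\ne0$ and $P_0$ has degree $N$, all $N$ zeros are inside the circle.

The sensitivity to the jitter is given by the continuous function
\beq
\rho(\omega)=\frac{\sum_j|q_j|^2E_j^2\prod_{l\ne j}|1-a_le^{i\omega}|^2}{|P_0(e^{i\omega})|^2}\ ,\qquad
\rmax=\max_\omega\rho(\omega)>0\ .
\eeq
With $L=\log\sigma^{-2}$ we will prove the following statements.

{\bf (A) Quantization and its threshold.} {\it Let $\eps=\alpha\sigma^2L$ with fixed $\alpha>0$, and let
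$\sigma\to0$. Then}
\begin{align}
&\Pr\left[W(r')=\nu\ \mbox{for all}\ r_1\le r'\le r\right]\to1&&\mbox{\it if}\ \ \alpha>\rmax\ ,
\label{A1}\\
&L^{-1}\log W(r)\to1-\alpha/\rmax\ \ \mbox{\it in probability}&&\mbox{\it if}\ \ \alpha<\rmax\ .
\label{A2}
\end{align}

{\bf (B) Crossover.} {\it Let $\eps=y\sigma^2$ with fixed $y>0$, and let $\sigma\to0$. Then, with the convention
$e^{-y/0}=0$,}
\beq
(1-r^2)W(r)\to\overline{e^{-y/\rho}}\qquad\mbox{\it in probability.}
\label{cross}
\eeq

The third statement requires neither weak jitter nor any moment of $\tau$. Two levels with $\lambda_{jl}=1$ have
the same phase factor at every $t_k$. We combine such levels, and omit them if their amplitudes cancel.

{\bf (C) Classical limit.} {\it Fix any step distribution. If $|\lambda_j|<1$ for at least one of the remaining
levels, then}
\beq
\lim_{r\to1}(1-r^2)W(r)=1\qquad\mbox{\it with probability one.}
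\label{class}
\eeq
If there is no such level, $\hat u$ is a nonrandom rational function. For a non-lattice distribution the condition
in (C) only says that some level with $E_j\ne0$ contributes.

Finally, Sect.~\ref{sect:av} shows that the Berry phase of the exact TCM leaves the value $\nu$ already at
$\eps\sim\sigma$. A single record is therefore quantized up to a length of order $1/(\sigma^2L)$, but the average
only for lengths $\ll1/\sigma$.

\section{Fluctuating Berry phase}
\label{sect:proof}

For weak jitter we have $\lambda_j\to a_j$, $\gamma_j=\sigma^2E_j^2[1+o(1)]$ and
$|\eta_k(E)|\le\sigma|E|(1+|\xi_k|)$. Hence condition (\ref{U}) holds uniformly for small $\sigma$.
The polynomial $P=m\prod_l(1-z\lambda_l)$ converges to $P_0$. For small $\sigma$ the function $m$ thus has
$\nu$ zeros in $|z|<r_1$, and $|P|\ge c$ on the annulus $r_1\le|z|\le1$. There we write
\beq
\hat u=m(1+g)\ ,\qquad g=\sum_j\beta_jY_{E_j}\ ,\qquad
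\beta_j(z)=\frac{q_j}{P(z)}\prod_{l\ne j}(1-z\lambda_l)\ .
\eeq
The $\beta_j$ and their derivatives are uniformly bounded. With $\kappa(z,w)=K(z,w)/[m(z)m(w)^*]$ we get
\beq
v(z):=\kappa(z,z)=\frac{V(z)}{|m(z)|^2}=\frac{\sigma^2[\rho(\omega)+o(1)]}{1-|z|^2}
\label{v}
\eeq
for $\sigma\to0$ and $|z|\to1$, uniformly in $\omega$.

For the proof of (A) let $\alpha_2=\alpha+8\rmax$, and define a shell and a disk by
\[
{\cal S}=\{\alpha\sigma^2L\le1-|z|^2\le\alpha_2\sigma^2L\}\ ,\qquad{\cal D}=\{1-|z|^2\ge\alpha\sigma^2L/2\}\ .
\]
Let $\Omega$ be the event that $|Y_E|\le L$ on ${\cal D}$ for all $E\in\{E_j,E_j\pm E_l\}$. We call a pair $(z,w)$
resonant if $|1-zw^*\lambda_{jl}|<\sigma^2L^4$ for some $j\ne l$, or if $|1-zw\chi(E_j+E_l)|<\sigma^2L^4$ for some
$j,l$. A point $z$ is resonant if $(z,z)$ is. The resonant points have their angles in a bounded number of arcs
of length $O(\sigma^2L^4)$.

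In App.~\ref{app:exp} we show that $\Pr(\Omega)\to1$ and that
\beq
\left\la1_\Omega\,e^{\re[\theta_1g(z_1)+\theta_2g(z_2)]}\right\ra
=\exp\Big[\frac14\sum_{i,i'=1}^2\theta_i\theta_{i'}^*\kappa(z_i,z_{i'})+o(1)\Big]\ .
\label{laplace}
\eeq
This holds uniformly for complex $\theta_i=O(L)$ and $z_i\in{\cal S}$, provided none of the pairs $(z_i,z_{i'})$
is resonant. For every $z\in{\cal S}$, resonant or not, we have
\beq
\left\la1_\Omega\,e^{\re\theta g(z)}\right\ra\le\exp\left[|\theta|^2v(z)/2+o(1)\right]\ .
\label{laplace2}
\eeq

\subsection{Quantized regime}
\label{sect:upper}

Fix $s\in(0,1]$ and $\alpha'\in[\alpha,\alpha_2]$, and let $z\in{\cal S}$ be a non-resonant point with
$1-|z|^2\ge\alpha'\sigma^2L$. We apply Markov's inequality to Eq.~(\ref{laplace}) with $\theta_2=0$,
$|\theta_1|=2s\alpha'L/\rmax$ and $\lceil L\rceil$ equally spaced phases of $\theta_1$. With Eq.~(\ref{v}) this gives
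\beq
\Pr\left[\Omega,\ |g(z)|\ge s-C/L\right]\le\exp\left[-\left(s^2\alpha'/\rmax-o(1)\right)L\right]\ .
\eeq
For a resonant point Eq.~(\ref{laplace2}) gives the same bound with half the exponent.

Now we cover ${\cal S}$, including its boundary circles, with a polar grid of mesh $\sigma^2/L$. It has
$O(L^3e^L)$ points, of which $O(L^7)$ are resonant. On $\Omega$ Cauchy's estimate yields $|g'|\le C/\sigma^2$ in
${\cal S}$, so $g$ changes by $O(1/L)$ within a cell. Let $n(s,\alpha')$ be the number of grid points with
$1-|z|^2\ge\alpha'\sigma^2L$ and $|g|\ge s-C/L$. Then
\beq
\la1_\Omega\,n(s,\alpha')\ra\le\exp\left[\left(1-s^2\alpha'/\rmax+o(1)\right)L\right]+o(1)\ .
\label{count}
\eeq
For $s=1/2$ and $\alpha'=\alpha_2$ the right-hand side tends to zero. With a probability tending to one we thus have
$|g|\le1/2$ on the inner circle of ${\cal S}$, and Rouch\'e's theorem gives $W=\nu$ on this circle. The same is true
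on $|z|=r_1$, where $|g|\le C\sigma\sum_kr_1^k(1+|\xi_k|)$.

On $\Omega$, every zero of $\hat u$ in ${\cal S}$ lies in a cell with a corner counted by $n(1,\alpha)$. For
$\alpha>\rmax$ there is no such corner with a probability tending to one. Since $W$ is nondecreasing, this proves
Eq.~(\ref{A1}).

For $\alpha<\rmax$ we also need the number of zeros per cell. The function $f=\hat u\prod_l(1-z\lambda_l)$ is
analytic in ${\cal D}$, with $|f|\le CL$ on $\Omega$. Let $z_0$ be a point on the inner circle of ${\cal S}$ at the
angle of the cell, where $|f(z_0)|=|P(1+g)|\ge c$. All points of the cell have a pseudo-hyperbolic distance
$\le1-c$ from $z_0$ in ${\cal D}$. If the cell contains $n$ zeros, division by their Blaschke factors gives
$c\le CL(1-c)^n$, so $n\le C\log L$. Together with Eq.~(\ref{count}) this proves the upper bound in Eq.~(\ref{A2}).

\subsection{Creation of additional zeros}

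For the lower bound we use a second moment argument with exponential weights. Choose $\delta>0$ and $\alpha'$ with
$\alpha<\alpha'<\rmax-\delta$. There is an angle $\omega_0$ with $\rho(\omega_0)>\rmax-\delta$ and
$e^{2i\omega_0}a_ja_l\ne1$ for all $j,l$. In a sufficiently small fixed interval around $\omega_0$ we have
$\rho\ge\rmax-\delta$, and no pair of points of ${\cal S}$ with angles in this interval is resonant.

In the middle half of the interval we place $n=e^{[1+o(1)]L}$ points $w$ on the circle $1-|w|^2=\alpha'\sigma^2L$,
with spacing $\sigma^2L^3$. At these points $v(w)$ is of order $1/L$. We define the weights
\beq
R_w=1_\Omega\exp\left[-\frac{2\re g(w)+1}{v(w)}\right]\ ,
\eeq
which favor $g(w)\approx-1$. For $w\ne w'$ we have $\kappa(w,w')=O(L^{-3})$. Therefore, Eq.~(\ref{laplace}) implies
\beq
\la R_w\ra=1+o(1)\ ,\qquad\la R_wR_{w'}\ra=1+o(1)\quad(w\ne w')\ .
\label{weights}
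\eeq
Let $\varrho=(\alpha'-\alpha)\sigma^2L/8$. The disks $|z-w|\le2\varrho$ are disjoint and lie in the interior of
${\cal S}$. On such a disk $h_w(z)=g(z)+\kappa(z,w)/v(w)$ is analytic, and Eq.~(\ref{laplace}) gives
\[
\la R_we^{\re\theta h_w(z)}\ra=\exp\left[|\theta|^2v(z)/4+o(1)\right]\ .
\]
With $\theta=\pm\sqrt L,\pm i\sqrt L$ we obtain $\la R_w|h_w(z)|^2\ra\le C/L$. By Cauchy's formula on
$|z-w|=2\varrho$, the same bound holds for the maximum of $|h_w|^2$ over $|z-w|\le\varrho$. Hence the event
\[
{\cal E}_w=\Big\{\max_{|z-w|\le\varrho}|h_w(z)|\le L^{-1/4}\Big\}
\]
satisfies $\la R_w1_{{\cal E}_w}\ra=1+o(1)$.

This event has two consequences. First, $\kappa(z,w)/v(w)=(1-|w|^2)/(1-zw^*)+o(1)$ on the disk, such that
\beq
1+g(z)=\frac{w^*(w-z)}{1-zw^*}+o(1)\qquad(|z-w|\le\varrho)\ .
\eeq
The fraction vanishes at $z=w$, and its modulus is $\ge c$ on $|z-w|=\varrho$. Thus $\hat u$ has a zero in the disk.
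Second, $g(w)=-1+o(1)$ implies
\[
R_w\le R_{\max}:=\exp\left[\left(\frac{\alpha'}{\rmax-\delta}+o(1)\right)L\right]\ ,\qquad R_{\max}/n\to0\ .
\]
For $\Sigma=n^{-1}\sum_wR_w1_{{\cal E}_w}$ we have $\la\Sigma\ra\to1$ and, from Eq.~(\ref{weights}),
$\la\Sigma^2\ra\le1+o(1)+2R_{\max}/n\to1$. Hence $\Sigma\to1$ in probability, and
\beq
W(r)\ge\sum_w1_{{\cal E}_w}\ge\frac{n\Sigma}{R_{\max}}
=\Sigma\exp\left[\left(1-\frac{\alpha'}{\rmax-\delta}-o(1)\right)L\right]\ .
\eeq
Sending $\delta\to0$ and $\alpha'\to\alpha$ completes the proof of (A).

\subsection{Crossover and classical limit}
\label{sect:cross}

For $F(r)=\overline{\log|\hat u(re^{i\omega})|}$ and $r<r'$, Jensen's formula gives
\beq
W(r)\le\frac{F(r')-F(r)}{\log(r'/r)}\le W(r')\ .
\label{jensen}
\eeq
We compare $F$ with its value for a Gaussian fluctuation. Let ${\cal G}$ be a circular complex Gaussian variable with
$\la|{\cal G}|^2\ra=1$. Averaging first over its phase, we get
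\[
\Phi(x):=\la\log|\sqrt x+{\cal G}|\ra=\frac12\left[\log x+{\rm E}_1(x)\right]\ ,\qquad
{\rm E}_1(x)=\int_x^\infty\frac{e^{-s}}sds\ .
\]
In Apps.~\ref{app:small} and \ref{app:log} we prove, for small $\eps$,
\beq
\la|F(r)-G(r)|\ra\le Ce^{-c\sqrt{\log(1/\eps)}}\ ,\qquad
G(r):=\overline{\tfrac12\log V+\Phi(|m|^2/V)}\ .
\label{gauss}
\eeq
The constants depend only on $N$ and on $c_0,C_0$ of condition (\ref{U}).

For weak jitter we have $G=\overline{\log|m|}+\frac12\overline{{\rm E}_1(1/v)}$. For $r\ge r_1$ the first term is
$\nu\log r$ plus a constant that depends only on $\sigma$. The function $v\mapsto{\rm E}_1(1/v)$ is continuous on
$[0,\infty)$. Let $\eps=y\sigma^2$ and $1-r'^2=y'\sigma^2$. Then Eqs.~(\ref{v}) and (\ref{gauss}) yield
\[
F(r')-F(r)\to\frac12\,\overline{{\rm E}_1(y'/\rho)-{\rm E}_1(y/\rho)}
\]
in probability, while $\log(r'/r)\sim\sigma^2(y-y')/2$. We insert this in Eq.~(\ref{jensen}) and let $y'$ tend to $y$
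from either side. The result is $\sigma^2W(r)\to\overline{e^{-y/\rho}}/y$, which is (B).

In the situation of (C), condition (\ref{U}) holds because $\lambda_{jl}\ne1$, and because $\eta_1(E_j)=0$ whenever
$\gamma_j=0$. Only levels with $|\lambda_j|<1$ contribute to $V$. Thus $\eps V$ converges for $r\to1$ uniformly to a
positive continuous function of $\omega$. From $\Phi'(x)=(1-e^{-x})/2x$ we get $0\le\Phi(x)-\Phi(0)\le Cx^{1/4}$.
Moreover, $\overline{|m|^{1/2}}$ is bounded, since $m$ is a finite sum of simple poles outside the open unit disk.
It follows that
\beq
G(r)=\frac12\log(1/\eps)+{\rm const}+o(1)\ .
\eeq
Along the radii with $1-r_n^2=e^{-\delta n}$ the bound (\ref{gauss}) is summable, so $F(r_n)-G(r_n)\to0$ with
probability one. Hence
\[
(1-r_n^2)\frac{F(r_{n+1})-F(r_n)}{\log(r_{n+1}/r_n)}\to\frac\delta{1-e^{-\delta}}\ .
\]
For $r_n\le r\le r_{n+1}$ the value $W(r)$ lies between the difference quotients with indices $n-1$ and $n+1$.
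Sending $\delta\to0$ along a sequence proves (C).

\section{Discussion}

The quantization can be seen with finitely many data. For $\alpha>\rmax$ we may choose $s<1$ with $s^2\alpha>\rmax$ in
Eq.~(\ref{count}). Then $|\hat u|\ge(1-s)|m|\ge c$ on $|z|=r$ with a probability tending to one. Because $|u_k|\le1$,
truncating the series after $3\eps^{-1}\log(1/\eps)$ terms changes it by $O(\sqrt\eps)$, which does not affect the
winding number.

\subsection{Averaged connection and Berry phase}
\label{sect:av}

The connection of Ref.~\cite{Z} is $z\partial_{z'}$ of the logarithm of the TCM generating function, taken at $z'=z$.
With the exact expression (\ref{tcm}), its Berry phase on the circle $|z|=r$ is
\beq
W_{\rm av}(r)=\frac r2\,\partial_r\,\overline{\log\la|\hat u|^2\ra}\ .
\eeq
The function $\log\la|\hat u|^2\ra$ is subharmonic, so its circular mean is convex in $\log r$. We can therefore
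differentiate limits as in Sect.~\ref{sect:cross}. For weak jitter Eqs.~(\ref{var}) and (\ref{v}) give
\[
\frac12\overline{\log\la|\hat u|^2\ra}={\rm const}+\nu\log r
+\frac12\overline{\log\left(1+\sigma^2[\rho+o(1)]/\eps\right)}\ .
\]
For $\eps=y\sigma$ the $r$-dependent part is $\sigma[-\nu y+\overline\rho/y+o(1)]/2$. For $\eps=y\sigma^2$ it tends to
$\overline{\log(1+\rho/y)}/2$. Hence, as $\sigma\to0$,
\beq
W_{\rm av}\to\nu+\frac{\overline\rho}{y^2}\quad(\eps=y\sigma)\ ,\qquad
\eps W_{\rm av}\to\overline{\rho/(y+\rho)}\quad(\eps=y\sigma^2)\ .
\label{av}
\eeq
The time average replaces the exponential in Eq.~(\ref{cross}) by an algebraic function. In the range
$\sigma^2L\ll\eps\ll\sigma$, the phase $W_{\rm av}$ diverges, whereas almost all records have $W=\nu$.

The long-time form of the TCM does not give $N$ on this circle, even without jitter. For $\sigma=0$ its generating
function \cite{Z} is $r^2\sum_j|q_j|^2|Q_j|^2/\prod_l|1-a_lz|^2$ with $Q_j=\prod_{l\ne j}(1-a_lz)$. The logarithm of
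the denominator has zero circular mean. On the unit circle the sum is positive and $r\partial_r|Q_j|^2=(N-1)|Q_j|^2$.
Its Berry phase therefore tends to $(N+1)/2$ for $r\to1$. The value $N$ requires the interference terms between
different levels.

\subsection{Example: symmetric two-level system}

Let $E_{1,2}=\pm J$ and $d=\cos J\tau_0$ with $|d|<1$. For the return amplitude $u_k=\cos Jt_k$ we find
\beq
P_0=z(d-z)\ ,\qquad\nu=2\ ,\qquad\rho(\omega)=J^2\frac{1-d\cos\omega}{1+d^2-2d\cos\omega}\ .
\eeq
For the transition amplitude $u_k=-i\sin Jt_k$ we find $P_0=-iz\sin J\tau_0$, $\nu=1$ and
$\rho=J^2(1-d\cos\omega)/(1-d^2)$. The two integers differ, but both are lost at the same threshold
\beq
1-r^2=\frac{J^2\sigma^2\log\sigma^{-2}}{1-|\cos J\tau_0|}\ .
\eeq
The quantized window shrinks when the two phase factors approach each other, and it is widest for $J\tau_0=\pi/2$.
In the latter case $\rho=J^2$, and the crossover function is $e^{-y/J^2}$ for a record and $J^2/(y+J^2)$ for the TCM.

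\section{Conclusions}

The integer $N$ and the classical term $1/(1-|z|^2)$ of Ref.~\cite{Z} both appear in the Berry phase of a single
record, on the contour where the data are defined. The first is its exact value for records below a sharp threshold
length, and the second is its almost sure limit for long records. The threshold, the growth exponent and the crossover
are all determined by the function $\rho(\omega)$, and they depend on the jitter only through its variance.
We have not treated the critical case $\alpha=\rmax$, the limit $N\to\infty$, or weak jitter for transitions whose
polynomial $P_0$ vanishes on the unit circle.

\appendix

\section{Exponential moments}
\label{app:exp}

Let $T$ be either $\re\theta Y_E(z)$ with $z\in{\cal D}$ or $\re[\theta_1g(z_1)+\theta_2g(z_2)]$ with
$z_i\in{\cal S}$, where all $\theta$'s are $O(L)$. If $R$ is the radius of ${\cal D}$, the martingale differences of $T$
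obey $|T_k|\le C\sigma LR^k(1+|\xi_k|)$. Since $\sigma L\to0$ and $\xi$ has an exponential moment, a Taylor expansion gives
\[
0\le\Lambda_k:=\log\la e^{T_k}\ra_{k-1}=\frac12\la T_k^2\ra_{k-1}+O(\sigma^3L^3R^{3k})\ ,
\]
with a nonrandom bound on the error. From $1-R^2=\alpha\sigma^2L/2$ we obtain for $\Lambda=\sum_k\Lambda_k$
\beq
\Lambda=\frac12\sum_k\la T_k^2\ra_{k-1}+O(\sigma L^2)\ ,\qquad0\le\Lambda\le CL\ .
\label{Lam}
\eeq
The products $\prod_{k\le n}e^{T_k-\Lambda_k}$ form a martingale with mean one. Applying the same statement to $2T$
shows that their second moments are at most $e^{CL}$. Therefore,
\beq
\la e^{T-\Lambda}\ra=1\ ,\qquad\la e^T\ra\le e^{CL}\ ,\qquad\la e^{2T}\ra\le e^{CL}\ .
\label{mart}
\eeq

With $\theta=\pm L,\pm iL$ this implies $\Pr[|Y_E(z)|>L/2]\le4e^{CL-L^2/\sqrt8}$. We always have
$|Y_E'|\le2/(1-R)^2\le\sigma^{-4}$ on ${\cal D}$. A union bound over $O(e^{2L})$ points of the boundary of ${\cal D}$,
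together with the maximum principle, then gives $\Pr(\Omega^c)\le e^{-L^2/4}$ for small $\sigma$.
By Eq.~(\ref{mart}) and the Cauchy--Schwarz inequality,
\beq
\la1_\Omega\,e^{T-\Lambda}\ra=1-O(e^{CL-L^2/8})\ .
\label{mart2}
\eeq

For $T=\re[\theta_1g(z_1)+\theta_2g(z_2)]$ the main term of $\Lambda$ is
\[
\frac14\re\sum_{i,i'}\left[\theta_i\theta_{i'}^*\frac{A(z_i,z_{i'})}{m(z_i)m(z_{i'})^*}
+\theta_i\theta_{i'}\frac{B(z_i,z_{i'})}{m(z_i)m(z_{i'})}\right]\ .
\]
On $\Omega$, Eq.~(\ref{ZY}) gives $|Z_E(\zeta)|\le(1+L)/|1-\zeta\chi(E)|$ for $\zeta\in{\cal D}$. In addition, $\Gamma$
and $\Gamma'$ are $O(\sigma^2)$. For a non-resonant pair the first fraction is thus $\kappa+O(L^{-3})$ and the second is
$O(L^{-3})$. Since $\theta_i=O(L)$, Eqs.~(\ref{Lam}) and (\ref{mart2}) yield Eq.~(\ref{laplace}).

For an arbitrary $z\in{\cal S}$, condition (\ref{U}) gives $A(z,z)/|m|^2=v+O(\sigma^2L)$ on $\Omega$. Moreover,
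$|B(z,z)|\le A(z,z)$. This yields Eq.~(\ref{laplace2}).

\section{Small values of the amplitude}
\label{app:small}

Here and in App.~\ref{app:log} we assume only condition (\ref{U}), $V>0$ and that $\eps$ is small. Let
$X=M(z)/\sqrt{V(z)}$. Because $|b_j|\sqrt{\gamma_j/V}\le\sqrt\eps/r$, its martingale differences satisfy
\beq
\la|X_k|^4\ra\le C\eps^2r^{4k}\ .
\label{four}
\eeq
Burkholder's inequality gives $\la|X|^4\ra\le C$, and Eq.~(\ref{var}) gives $1/2\le\la|X|^2\ra\le2$. These bounds, and $V$
itself, do not depend on the phases of the $q_j$. At fixed $z$ we define
\[
p(\delta)=\sup\Pr[|X-b|\le\delta]\ ,
\]
where the supremum is over all complex $b$ and all choices of these phases. We claim that
\beq
p(\delta)\le Ce^{-c\sqrt{\log(1/\delta)}}\qquad(0<\delta\le1/2)\ ,
\label{small}
\eeq
uniformly in $z$. No density is required for the steps.

Since $\la X\ra=0$, we have $\la|X-b|^2\ra\ge1/2+|b|^2$ and $\la|X-b|^4\ra\le C\la|X-b|^2\ra^2$. The Paley--Zygmund
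inequality then yields $p(1/2)\le1-c_1$ with a constant $c_1>0$.

This bound is improved by self-similarity. For $\delta\le1/2$ choose $n$ with $\delta^2/2<r^n\le\delta^2$, and write
\[
X=X^{(n)}+z^nX'\ ,\qquad X^{(n)}=\sum_{k\le n}X_k\ .
\]
Conditioned on the first $n$ steps, $X'$ is distributed like $X$ with $q_j$ replaced by $q_je^{-iE_jt_n}$.
Chebyshev's inequality gives $\Pr[|z^nX'|\ge\delta/4]\le32\delta^2$. Consequently, the event
${\cal E}=\{|X^{(n)}-b|\le\delta/2\}$ has a probability $\le p(\delta)+32\delta^2$.

Now consider the event $|X-b|\le\delta^4$. Outside ${\cal E}$ it requires $|z^nX'|\ge\delta/4$. On ${\cal E}$ it requires
that $X'$ lies in a disk of radius $\delta^4/r^n\le\delta$, whose center is determined by the first $n$ steps. Therefore,
\beq
p(\delta^4)\le[p(\delta)+32\delta^2]\,p(\delta)+32\delta^2\le p(\delta)^2+64\delta^2\ .
\eeq
For $\tilde p(\delta)=p(\delta)+16\delta$ this implies $\tilde p(\delta^4)\le\tilde p(\delta)^2$. Starting from
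$\delta_0=c_1/32$ we get $\tilde p(\delta_0^{4^i})\le(1-c_1/2)^{2^i}$ for all $i\ge0$. Equation (\ref{small}) follows because
$p$ is nondecreasing.

\section{Average of the logarithm}
\label{app:log}

We use the bound of Heyde and Brown \cite{HB,H}. For a martingale $T=\sum_kT_k$ and a standard real normal variable
${\cal N}$ it states that
\beq
\sup_x|\Pr[T\le x]-\Pr[{\cal N}\le x]|\le
C\Big[\sum_k\la T_k^4\ra+\Big\la\Big(\sum_k\la T_k^2\ra_{k-1}-1\Big)^2\Big\ra\Big]^{1/5}\ ,
\label{HB}
\eeq
with an absolute constant $C$. It extends from finite sums to our series by truncation.

Let $|z|=|z'|=r$ and $T=\re[\theta_1X(z)+\theta_2X(z')]$ with $|\theta_1|^2+|\theta_2|^2=2$. By Eq.~(\ref{four}) the
first sum in Eq.~(\ref{HB}) is $O(\eps)$. By Eqs.~(\ref{A}) and (\ref{B}) the conditional variance is $1$ plus a bounded
number of terms of size at most $C\eps|Z_E(\zeta)|$, where $(E,\zeta)$ is one of
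\[
(E_j-E_l,r^2)\ \mbox{with}\ j\ne l\ ,\quad(E_j-E_l,zz'^*)\ ,\quad(E_j+E_l,z^2)\ ,\quad(E_j+E_l,z'^2)\ ,\quad(E_j+E_l,zz')\ .
\]
Equation (\ref{ZY}) gives $\la|Z_E(\zeta)|^2\ra\le1/(\eps|1-\zeta\chi(E)|^2)$. We call $(\omega,\omega')$ regular if
$|1-\zeta\chi(E)|\ge\eps^{1/4}$ in all these cases. In the first case this is guaranteed by condition (\ref{U}), so the
pairs that are not regular have measure $O(\eps^{1/4})$.

For a regular pair the right-hand side of Eq.~(\ref{HB}) is $O(\eps^{1/10})$. Since $\la T^2\ra\le C$, the two distribution
functions then have an $L^1$ distance $O(\eps^{1/20})$. Thus the characteristic function of $(X(z),X(z'))$ at
$t\in\mathbb R^4$ differs from that of two independent copies of ${\cal G}$ by at most
\beq
C|t|\eps^{1/20}\ .
\label{char}
\eeq

Next, let $\mu=m(z)/\sqrt{V(z)}$ and $\ell_z(x)=\log[|\mu+x|/(1+|\mu|)]$. Then
\[
F(r)-G(r)=\overline{\ell_z(X(z))-\la\ell_z({\cal G})\ra}\ ,\qquad
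|\ell_z(x)|\le\log(2+2|x|)+\log_+\frac1{|\mu+x|}\ .
\]
By Eq.~(\ref{small}), $\la\ell_z(X)^2\ra\le C$ for all $z$ on the circle. We multiply $\ell_z$ by a smooth cutoff with values in
$[0,1]$. It vanishes if $|\mu+x|\le\delta$ or $|x|\ge2/\delta$, and it equals one if $|\mu+x|\ge2\delta$ and $|x|\le1/\delta$.
Calling the product $\psi_z$, we obtain from the Cauchy--Schwarz inequality and Eq.~(\ref{small})
\beq
\la|\ell_z(X)-\psi_z(X)|\ra\le Ce^{-c\sqrt{\log(1/\delta)}}\ .
\label{cut}
\eeq
The same estimate holds for ${\cal G}$.

The function $\psi_z$ is supported in $|x|\le2/\delta$. The cutoff can be chosen such that $\psi_z$ and its derivatives up to
order six are bounded by $\delta^{-C}$, uniformly in $\mu$. Fourier inversion and Eq.~(\ref{char}) show that the variables
$\Delta_\omega=\psi_z(X(z))-\la\psi_z({\cal G})\ra$ satisfy $|\la\Delta_\omega\Delta_{\omega'}\ra|\le\delta^{-C}\eps^{1/20}$
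for regular pairs. For all other pairs we use $|\Delta_\omega|\le\delta^{-C}$. Integration over both angles yields
\beq
\la\overline\Delta^{\,2}\ra\le\delta^{-C}\eps^{1/20}\ .
\eeq
Choosing $\delta$ as a sufficiently small positive power of $\eps$ and adding the errors (\ref{cut}) proves Eq.~(\ref{gauss}).

\end{document}
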